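\documentclass[english]{amsart}
\usepackage{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary regularity of stable solutions]{Boundary regularity of stable solutions of the $p$-Laplace equation in nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study stable solutions of $-\Delta_p u=f(u)$ with zero Dirichlet data in a bounded domain of $\R^n$, for $f$ nonnegative and nondecreasing. Cabr\'e, Miraglio and Sanch\'on proved interior H\"older estimates, in the optimal range of dimensions when $p\ge2$, and reached the boundary in strictly convex domains. For $p\neq2$, boundary regularity in general domains was left open. We prove a H\"older estimate up to the boundary, independent of $f$, in every $C^{1,1}$ domain. It holds for $p\ge2$ in the optimal range $n<p+4p/(p-1)$, and for $1<p<2$ when $n\le5p$. In every dimension we obtain a gradient estimate, which shows that extremal solutions have finite energy.

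The proof works in boundary-fitted coordinates with two auxiliary functions, one of which controls the curvature terms produced by the other. Two Pohozaev identities replace the convexity arguments used for the Laplacian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and first results}

Our subject is the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
-\Delta_p u&=&f(u), & x\in\Omega,\\
u&=&0, & x\in\partial\Omega,
\end{array}\right.
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $p>1$, $\Omega\subset\R^n$ is a bounded domain of class $C^{1,1}$, $n\ge2$, and
\begin{equation}\label{hypf}
f\in C^1([0,\infty)),\qquad f\ge0,\qquad f'\ge0 .
\end{equation}
By a solution we mean a bounded, nonnegative weak solution in $W^{1,p}_0(\Omega)$. Such a solution is in $C^{1,\beta}(\overline\Omega)$ for some $\beta>0$, see \cite{Li}. We call it \emph{stable} if
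\begin{equation}\label{stable}
\int_\Omega f'(u)\xi^2\le\int_\Omega |\nabla u|^{p-2}|\nabla\xi|^2+(p-2)|\nabla u|^{p-4}(\nabla u\cdot\nabla\xi)^2
\end{equation}
for all $\xi\in C^1_c(\Omega_*)$, where $\Omega_*=\{x\in\Omega;\ \nabla u(x)\ne0\}$. The definitions in \cite{CS}, \cite{CMS} use larger classes of test functions, so our results apply to them.

The main examples come from the Gelfand problem, in which $f$ is replaced by $\lambda f$ and
\begin{equation}\label{gelfand}
f\in C^1([0,\infty))\ \text{is increasing},\qquad f(0)>0,\qquad \lim_{t\to\infty}f(t)/t^{p-1}=\infty .
\end{equation}
If $\Omega$ is smooth, there is $\lambda^*\in(0,\infty)$ such that this problem has no solution for $\lambda>\lambda^*$ and has a minimal solution $u_\lambda$ for $0<\lambda<\lambda^*$. Moreover $u_\lambda$ is stable and nondecreasing in $\lambda$, see \cite{CS}. The limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is the \emph{extremal solution}. When $n\ge p+4p/(p-1)$, $\Omega$ is the unit ball and $f(t)=e^t$, it is the unbounded function $-p\log|x|$, see \cite{GPP}.

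For $p=2$, Brezis \cite{Br} asked whether $u^*$ is always bounded in low dimensions, and Brezis and V\'azquez \cite{BV} asked whether it always has finite energy. Both questions were answered by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, for convex $f$ and $C^3$ domains: the energy is finite for all $n$, and $u^*$ is bounded for $n\le9$. Erneta \cite{Er} extended this to $C^{1,1}$ domains, and the convexity of $f$ has been removed in the recent preprint \cite{X}.

For $p\ne2$, boundedness in the range $n<p+4p/(p-1)$ was first proved for special nonlinearities \cite{GPP}, \cite{CS}, and for radial solutions \cite{CCS}. For general $f\ge0$, Cabr\'e, Miraglio and Sanch\'on \cite{CMS} proved an interior H\"older estimate in this range when $p\ge2$, and for $n<5p$ when $1<p<2$. Their global results rest on moving planes and require $\Omega$ to be strictly convex. The results known to us in arbitrary smooth domains need additional structure on $f$, and in general lower dimensions, see \cite{CS}, \cite{Sa}. Boundary regularity in general domains is listed, for all $p\neq 2$, among the open problems in \cite{Ca}. It is also proposed in \cite{Er} as a possible extension.

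We solve this problem under the condition
\begin{equation}\label{range}
n<p+\frac{4p}{p-1}\quad\text{if }p\ge2,\qquad\qquad n\le5p\quad\text{if }1<p<2 .
\end{equation}

\begin{theorem}\label{holder}
Let $\Omega$ be a bounded $C^{1,1}$ domain and assume \eqref{hypf}, \eqref{range}. Then every stable solution of \eqref{P} satisfies
$$\|u\|_{C^{\beta}(\overline\Omega)}\le C\|u\|_{L^1(\Omega)},$$
where $\beta=\beta(n,p)\in(0,1)$ and $C=C(n,p,\Omega)$.
\end{theorem}

Our second result answers the two questions above for the $p$-Laplacian.

\begin{theorem}\label{extremal}
Let $p>1$, let $\Omega$ be a smooth bounded domain and assume \eqref{gelfand}.
\begin{enumerate}
\item In every dimension, $u^*\in W^{1,q}_0(\Omega)$ for some $q=q(n,p)>pn/(n-1)$. Moreover $f(u^*)\in L^1(\Omega)$ and $-\Delta_pu^*=\lambda^*f(u^*)$ in the sense of distributions.
\item If \eqref{range} holds, then $u^*$ is bounded, and hence $u^*\in C^1(\overline\Omega)$.
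\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $p\ge2$, condition \eqref{range} is optimal, by the example $-p\log|x|$. For $1<p<2$ it is the range of \cite{CMS} together with its endpoint. We do not reach the dimensions $5p<n<p+4p/(p-1)$, which \cite{CMS} also leaves open in the interior. We claim nothing new for $p=2$.
\item No convexity is assumed, of either $\Omega$ or $f$. The monotonicity of $f$ is used only through the inequality $\int_0^tf\le tf(t)$, and it cannot simply be dropped. Indeed, for $f(t)=\lambda(1-t)_+^2$ the solution is stable, takes values in $[0,1]$, and tends to $1$ in the interior as $\lambda\to\infty$.
\end{enumerate}
\end{remark}

Both theorems follow from two estimates on the gradient, Theorems \ref{decay} and \ref{gradient} below. To state them and to explain the method, we first introduce coordinates adapted to the boundary.

\section{General results}

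\begin{notation}\label{not1}
$\phantom{}$

$\bullet$ $d$ is the signed distance to $\partial\Omega$, positive in $\Omega$. Dilations preserve \eqref{hypf} and \eqref{stable}, so we assume from now on that
\begin{equation}\label{norm}
d\in C^{1,1}(\{|d|\le2\}),\qquad |D^2d|\le1\ \text{ a.e. in }\{|d|\le2\}.
\end{equation}

$\bullet$ $N=\nabla d$, which on $\partial\Omega$ is the inward normal. Each point of $\{|d|\le2\}$ can be written as $x=\pi(x)+d(x)N(x)$ with $\pi(x)\in\partial\Omega$, and $(d,\pi)$ are the boundary-fitted coordinates.

$\bullet$ Given a base point $x_0\in\R^n$, we write
$$r=|x-x_0|,\qquad \omega=\frac{x-x_0}{r},\qquad B_\rho=B_\rho(x_0),\qquad \Omega_\rho=\Omega\cap B_\rho .$$

$\bullet$ If $x_0\in\partial\Omega$, we define in $B_1$ the vector field
\begin{equation}\label{defX}
X=x-x_0-\big((x-x_0)\cdot N-d\big)N .
\end{equation}
It has the same component as $x-x_0$ along the level sets of $d$, and its normal component is $d$.
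\end{notation}

\begin{notation}\label{not2}
For a solution $u$ of \eqref{P} we set
$$F(t)=\int_0^tf,\qquad g=|\nabla u|,\qquad W=g^p+F(u),\qquad \alpha=n-p .$$
In $\Omega_*$ we set $\nu=\nabla u/g$ and $\sigma=\omega\cdot\nu$. Integrands containing $\nu$ or its derivatives are taken to be zero outside $\Omega_*$. Unless otherwise stated, integrals are over $\Omega$ and constants depend only on $n$ and $p$.
\end{notation}

The first result is a decay estimate for the scale-invariant energy. Its boundary part is the main point of the paper.

\begin{theorem}\label{decay}
Assume \eqref{hypf}, \eqref{range}, \eqref{norm} and $n>p+1$. There exist $\rho_0,\gamma\in(0,1)$ and $C>0$ such that every stable solution of \eqref{P} has the following properties.
\begin{enumerate}
\item If $x_0\in\partial\Omega$ and $0<\rho\le s\le\rho_0$, then
$$\rho^{-\alpha}\int_{\Omega_\rho}W\le C\Big(\frac\rho s\Big)^\gamma s^{-\alpha}\int_{\Omega_s}W .$$
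\item If $B_s\subset\Omega$ and $0<\rho\le s$, the same inequality holds with $g^p$ in place of $W$.
\end{enumerate}
\end{theorem}

The second result has no restriction on the dimension.

\begin{theorem}\label{gradient}
Let $p>1$ and $n\ge2$, and assume \eqref{hypf}. There exist $q=q(n,p)>pn/(n-1)$ and $C=C(n,p,\Omega)$ such that every stable solution of \eqref{P} satisfies
$$\|\nabla u\|_{L^q(\Omega)}\le C\|u\|_{L^1(\Omega)} .$$
\end{theorem}

Our strategy resembles that of Esteve \cite{Es}, who proved single-point gradient blow-up for the diffusive Hamilton--Jacobi equation near a boundary of nonconstant curvature. There the solution is differentiated along a boundary-fitted direction. This derivative does not commute with the operator, and a second auxiliary function is introduced to control the resulting terms. Here the two auxiliary functions are
\begin{equation}\label{defJ}
J=X\cdot\nu\qquad\text{and}\qquad \bar J=\nu-N .
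\end{equation}
Both vanish on $\partial\Omega$, so they can be used in the stability inequality, which plays the role of the maximum principle in \cite{Es}. The function $J$ gives a bound for the radial derivative of $u$, up to curvature terms involving $D\nu$. The function $\bar J$ bounds $D\nu$ up to the boundary.

It then remains to control the whole gradient by its radial part. In the interior this follows from superharmonicity. At the boundary it does not, because a half-space carries nonconstant superharmonic functions that are homogeneous of degree zero. The proofs in \cite{CFRS}, \cite{Er} overcome this by using the convexity of $f$. We use instead two Pohozaev identities, which hold for any $p$ and need no convexity (Lemma \ref{poho}).

\begin{remark}
Several ingredients come from earlier work. The weighted radial derivative was used as a test function in \cite{CC}, \cite{CFRS} and, for the $p$-Laplacian, in \cite{CMS}. Inequality \eqref{SZ} below is due to Sternberg and Zumbrun \cite{SZ} for $p=2$, and to \cite{FSV} in general. The function $\bar J$ is a vector version of the test function $|\nabla u|-\partial_Nu$ used for the Laplacian in \cite{CFRS}. Lemma \ref{compact} and Theorem \ref{decay}(2) follow \cite{CFRS}, \cite{CMS}. We include them to cover the case $n=5p$ and our weak notion of stability. For homogeneous functions, the identity behind \eqref{poho2} is the Pohozaev identity on a half-sphere, which is used for the Lane--Emden equation in \cite{BPV}.
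\end{remark}

Section \ref{sec3} contains the computations in boundary-fitted coordinates and the basic integral identities. In Section \ref{sec4} we estimate $D\nu$ and prove the interior lemma. Theorems \ref{decay} and \ref{gradient} are proved in Sections \ref{sec5} and \ref{sec6}, and Theorems \ref{holder} and \ref{extremal} are deduced in Section \ref{sec7}. Throughout, $u$ is a stable solution of \eqref{P}, and we may assume that $u\not\equiv0$.

\section{Preliminary results I: boundary-fitted fields and integral identities}\label{sec3}

Besides $X$, we need a vector field that is tangent to the spheres centred at $x_0$ and points into $\Omega$.

\begin{lemma}\label{fields}
Let $x_0\in\partial\Omega$, and set $N_0=N(x_0)$, $c=\omega\cdot N_0$ and $Z=r^{1-\alpha}(N_0-c\,\omega)$. Then, a.e. in $B_{1/2}$,
\begin{equation}\label{propX}
X\cdot N=d,\qquad |X-r\omega|\le r^2,\qquad |DX-I|\le2r,\qquad |c-d/r|\le r/2 .
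\end{equation}
Moreover $X\cdot N=0$ and $Z\cdot N\ge0$ on $\partial\Omega\cap B_{1/2}\setminus\{x_0\}$, and
\begin{equation}\label{propZ}
\dv Z=-(n-1)c\,r^{-\alpha},\qquad
\nu\cdot DZ\,\nu=r^{-\alpha}\big(-c-\alpha\sigma\,\nu\cdot N_0+(1+\alpha)c\,\sigma^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $h=(x-x_0)\cdot N-d$ vanishes at $x_0$ and satisfies $\nabla h=D^2d\,(x-x_0)$. Thus $|\nabla h|\le r$ and $|h|\le r^2/2$. Since $X=x-x_0-hN$, this gives the first three statements in \eqref{propX}. The fourth is Taylor's formula for $d$ at $x_0$. On $\partial\Omega$ we have $d=0$, so $X\cdot N=0$ and $|c|\le r/2$. As $|N-N_0|\le r$, we get $r^{\alpha-1}Z\cdot N\ge1-3r/2\ge0$ there. Finally,
$$\partial_jZ_i=r^{-\alpha}\big((1-\alpha)N_{0,i}\,\omega_j+(1+\alpha)c\,\omega_i\omega_j-\omega_iN_{0,j}-c\,\delta_{ij}\big),$$
from which \eqref{propZ} follows.
\end{proof}

We turn to the solution. By the strong maximum principle and Hopf's lemma \cite{Va}, $u>0$ in $\Omega$ and $\partial_Nu>0$ on $\partial\Omega$. Hence
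\begin{equation}\label{nuN}
\nu=N\quad\text{on }\partial\Omega,
\end{equation}
and $\Omega\setminus\Omega_*$ is compact. In $\Omega_*$ we set
$$\langle a,b\rangle=a\cdot b+(p-2)(a\cdot\nu)(b\cdot\nu).$$
This scalar product is equivalent to the Euclidean one, with constants depending only on $p$. The equation is nondegenerate in $\Omega_*$ and up to $\partial\Omega$. By linear theory \cite[Chapters 6, 8, 9]{GT}, $u\in C^2(\Omega_*)$, and $u$ is of class $W^{2,2}$ near $\partial\Omega$. We may therefore define in $\Omega_*$
$$H=\dv\nu,\qquad \kappa^2=\sum_k\langle\nabla\nu_k,\nabla\nu_k\rangle,\qquad \Theta=g^p\kappa+f(u)g,$$
where $\kappa\ge0$ is comparable to $|D\nu|$. Differentiating the equation, we find that $u_k=\partial_ku$ satisfies
\begin{equation}\label{lin}
\int g^{p-2}\langle\nabla u_k,\nabla\varphi\rangle=\int f'(u)u_k\varphi
\end{equation}
for all Lipschitz $\varphi$ with compact support in $\Omega_*$.

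Take $\varphi=\operatorname{sign}(u_k)(|u_k|-\eps)_+\zeta^2$ in \eqref{lin}, with $\zeta\in C_c^\infty(\Omega)$, use Young's inequality and let $\eps\to0$. Together with the regularity near $\partial\Omega$, this gives the known property (cf. \cite{DS})
\begin{equation}\label{hess}
\int_{\Omega_*}g^{p-2}|D^2u|^2<\infty,\qquad\text{hence}\qquad \int g^p\kappa^2<\infty .
\end{equation}
The cut-off functions $\chi_\eps=\min\{1,(g/\eps-1)_+\}$ then satisfy
\begin{equation}\label{chi}
\int g^p|\nabla\chi_\eps|^2\le4\int_{\{\eps<g<2\eps\}}g^{p-2}|D^2u|^2\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}

\begin{lemma}\label{ident}
The functions $W$, $g^p\nu$ and
$$T=g^p\,\nu\otimes\nu-\Big(\frac{g^p}{p}-F(u)\Big)I$$
belong to $W^{1,1}(\Omega)\cap C(\overline\Omega)$. Almost everywhere in $\Omega$,
\begin{gather}
(p-1)\dv(g^p\nu)=-pf(u)g-g^pH,\label{div}\\
|\nabla g^p|+|\nabla W|+|D(g^p\nu)|\le C\Theta .\label{BV}
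\end{gather}
For every vector field $Y\in W^{1,1}(\Omega;\R^n)$,
\begin{equation}\label{Poh}
\int T:DY=-\frac{p-1}{p}\int_{\partial\Omega}g^p\,Y\cdot N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth outside the origin and positively homogeneous of degree $p$. By \eqref{hess} and \eqref{chi}, $\chi_\eps\Psi(\nabla u)$ converges to $\Psi(\nabla u)$ in $W^{1,1}(\Omega)$, and the gradient of the limit vanishes a.e. outside $\Omega_*$. Also $\nabla F(u)=f(u)g\nu$. So it suffices to compute in $\Omega_*$.

There the equation $\dv(g^{p-1}\nu)=-f(u)$ reads
$$(p-1)g^{p-1}\,\nu\cdot\nabla g=-f(u)g-g^pH,$$
which gives \eqref{div}. Combining it with $\nabla g=D^2u\,\nu=(\nu\cdot\nabla g)\nu+g(\nu\cdot\nabla)\nu$, we get \eqref{BV}. Next, $\dv T=(\Delta_pu+f(u))\nabla u=0$. On $\partial\Omega$ we have $TN=\frac{p-1}pg^pN$, by \eqref{nuN} and $F(0)=0$. This proves \eqref{Poh} for smooth $Y$. The general case follows by density, since $T$ is bounded.
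\end{proof}

We call $\phi$ \emph{admissible} if $\phi\in L^\infty(\Omega_*)\cap W^{1,2}_{\rm loc}(\Omega_*)$, $\int g^p|\nabla\phi|^2<\infty$, and $\phi$ has zero trace on $\partial\Omega$. By \eqref{nuN}, \eqref{hess} and Lemma \ref{fields}, the functions $J$ and $\bar J_k$ in \eqref{defJ} are admissible after multiplication by Lipschitz cut-off functions supported in $B_{1/2}$ and in $\{d\le2\}$, respectively. In the next lemma the nonlinearity disappears from the linearized equation and from the stability inequality.

\begin{lemma}\label{test}
Every admissible $\phi$ satisfies
\begin{align}
\int g^p\kappa^2\phi^2&\le\int g^p\langle\nabla\phi,\nabla\phi\rangle,\label{SZ}\\
\int g^p\langle\nabla\nu_k,\nabla\phi\rangle&=\int g^p\kappa^2\nu_k\,\phi,\qquad k=1,\dots,n,\label{gauss}\\
(p-1)\int g^p\,\nu\cdot\nabla\phi&=\int\big(pf(u)g+g^pH\big)\phi .\label{divweak}
\end{align}
\end{lemma}

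\begin{proof}
First let $\phi\in C^1_c(\Omega_*)$. Then \eqref{divweak} is the weak form of \eqref{div}. For $\psi\in C_c^1(\Omega_*)$, take $\varphi=\nu_k\psi$ in \eqref{lin} and sum over $k$. Since $u_k=g\nu_k$ and $\sum_k\nu_k\nabla\nu_k=0$, we obtain
\begin{equation}\label{eqg}
\int g^{p-2}\langle\nabla g,\nabla\psi\rangle+\int g^{p-1}\kappa^2\psi=\int f'(u)g\psi .
\end{equation}
Now use \eqref{stable} with $\xi=g\phi$, the identity
$$\langle\nabla(g\phi),\nabla(g\phi)\rangle=g^2\langle\nabla\phi,\nabla\phi\rangle+\langle\nabla g,\nabla(g\phi^2)\rangle,$$
and \eqref{eqg} with $\psi=g\phi^2$. This gives \eqref{SZ}. Next, subtract \eqref{eqg} with $\psi=u_k\phi$ from \eqref{lin} with $\varphi=g\phi$. Since $g\nabla u_k-u_k\nabla g=g^2\nabla\nu_k$, this gives \eqref{gauss}.

If $\phi$ is admissible, then $\int g^p|\nabla(\chi_\eps\phi-\phi)|^2\to0$ by \eqref{chi}. Each $\chi_\eps\phi$ is a limit in $W^{1,2}$ of uniformly bounded functions in $C_c^1(\Omega_*)$. In view of \eqref{hess}, the three relations pass to the limit.
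\end{proof}

\section{Preliminary results II: curvature estimate and interior lemma}\label{sec4}

We first use $\bar J$ to extend \eqref{SZ} to functions that do not vanish on $\partial\Omega$. The lemma holds in all dimensions.

\begin{lemma}\label{curv}
For every $x_0\in\R^n$ and $0<s\le1$,
\begin{equation}\label{curv1}
\int_{\Omega_s}\Theta+\int_{\partial\Omega\cap B_s}g^p\le\frac Cs\int_{\Omega_{2s}}W .
\end{equation}
If $B_{2s}\subset\Omega$, with any $s>0$, then
\begin{equation}\label{curv2}
\int_{B_s}\Theta\le\frac Cs\int_{B_{2s}}g^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta=\min\{1,(2-d)_+\}$.

\textit{Step 1: Estimate of $\kappa$.} We claim that every Lipschitz function $\zeta\ge0$ on $\overline\Omega$ satisfies
\begin{equation}\label{kappa}
D:=\int g^p\kappa^2\zeta^2\le CG,\qquad\text{where }G:=\int g^p\big(|\nabla\zeta|^2+\zeta^2\big).
\end{equation}
The function $(1-\vartheta)\zeta$ is covered by \eqref{SZ}. Replacing $\zeta$ by $\vartheta\zeta$, we may thus assume that $\zeta$ is supported in $\{d\le2\}$. In this set $|N|=1$, so that $\nu\cdot\bar J=\frac12|\bar J|^2$. Also $|\bar J|\le2$ and $|D\bar J-D\nu|\le1$. Put
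$$K=\int g^p\kappa^2|\bar J|^2\zeta^2 .$$
Taking $\phi=\bar J_k\zeta^2$ in \eqref{gauss} and summing over $k$, we get
$$D\le\tfrac12K+C\sqrt{DG}.$$
Taking $\phi=\bar J_k\zeta$ in \eqref{SZ} and summing over $k$, we get
$$K\le D+C\sqrt{DG}+CG .$$
Hence $D\le\frac12D+C\sqrt{DG}+CG$. Since $D$ is finite by \eqref{hess}, the claim follows.

\textit{Step 2: Conclusion.} Let $\zeta=\min\{1,(2-r/s)_+\}$. By \eqref{kappa} and the Cauchy--Schwarz inequality,
$$\int g^p\kappa\,\zeta^2\le\frac Cs\int_{\Omega_{2s}}g^p .$$
Identity \eqref{Poh} with $Y=\zeta^2\vartheta N$ gives
$$\int_{\partial\Omega}g^p\zeta^2\le\frac Cs\int_{\Omega_{2s}}W .$$
Multiplying \eqref{div} by $\zeta^2$ and using \eqref{nuN}, we obtain
$$p\int f(u)g\,\zeta^2=(p-1)\int g^p\,\nu\cdot\nabla(\zeta^2)+(p-1)\int_{\partial\Omega}g^p\zeta^2-\int g^pH\zeta^2 .$$
As $|H|\le C\kappa$, these three relations prove \eqref{curv1}. If $B_{2s}\subset\Omega$, the boundary term is absent and \eqref{SZ} can be used in place of \eqref{kappa}. This gives \eqref{curv2}.
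\end{proof}

We shall also need \eqref{curv1} in weighted form. Let $\rho\le1$. For $j\ge0$, cover the annulus $\{2^{-j}\rho\le r\le2^{1-j}\rho\}$ by a bounded number of balls of radius $2^{-j-2}\rho$ centred in it. The doubled balls lie in $B_{4\rho}$ and have bounded overlap, and $r$ is comparable to $2^{-j}\rho$ on them. Summing \eqref{curv1} over all these balls, we find
\begin{equation}\label{curvw}
\int_{\Omega_{2\rho}}\Theta\,r^{1-\alpha}\le C\int_{\Omega_{4\rho}}W r^{-\alpha}.
\end{equation}
The right-hand side is finite, because $W$ is bounded and $\alpha<n$.

The second lemma says that, away from the boundary, the gradient cannot be almost tangent to the spheres.

\begin{lemma}\label{compact}
For each $\tau>0$ there is $C_\tau=C(n,p,\tau)$ such that, if $B_{4s}\subset\Omega$, then
$$\int_{B_{2s}\setminus B_s}g^p\le\tau\int_{B_{4s}\setminus B_{s/2}}g^p+C_\tau\int_{B_{4s}\setminus B_{s/2}}g^p\sigma^4 .$$
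\end{lemma}

\begin{proof}
Suppose that the statement fails for some $\tau$, and let $U=\{1/2<|x|<4\}$. We translate and rescale the counterexamples, multiply them by positive constants and subtract their means. This gives $p$-superharmonic functions $v_j$ on $U$, with zero mean, such that
$$\int_U|\nabla v_j|^p=1,\qquad\int_{\{1<|x|<2\}}|\nabla v_j|^p\ge\tau,\qquad\int_U|\nabla v_j|^p\sigma_j^4\to0 .$$
By \eqref{BV} and \eqref{curv2}, which are invariant under these operations, $|\nabla v_j|^{p-1}\nabla v_j$ is bounded in $W^{1,1}_{\rm loc}(U)$. A subsequence therefore converges in $L^1_{\rm loc}(U)$ and a.e. Along a further subsequence, $v_j\to v$ strongly in $W^{1,p}_{\rm loc}(U)$.

The limit $v$ is a weak supersolution, its gradient is not identically zero, and $x\cdot\nabla v=0$. For $\ell\in\R$ and a radial function $0\le\chi\in C_c^\infty(U)$, the test function $(\ell-v)_+\chi$ gives
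$$0\le\int_U|\nabla v|^{p-2}\nabla v\cdot\nabla\big((\ell-v)_+\chi\big)=-\int_{\{v<\ell\}}|\nabla v|^p\chi .$$
Thus $\nabla v=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{decay}}\label{sec5}

\subsection{Auxiliary inequalities}

In this section $\alpha=n-p>1$ and \eqref{range} holds. Given $x_0$ and $\rho>0$, we set
$$\zeta=\min\{1,(2-r/\rho)_+\},\qquad w=r^{-\alpha}\zeta^2,\qquad \E(\rho)=\int_{\Omega_\rho}Wr^{-\alpha},$$
and
$$\Rem=\E(2\rho)-\E(\rho)+\rho\,\E(4\rho).$$
The difference $\E(2\rho)-\E(\rho)$ accounts for the cut-off, and the last term for the curvature of the boundary.

The first lemma is the inequality obtained from $J$. It is the only place where \eqref{range} is used.

\begin{lemma}\label{radial}
If $x_0\in\partial\Omega$ and $\rho\le1/8$, then
\begin{equation}\label{rad1}
\int g^p\sigma^4w\le C\Rem .
\end{equation}
If $B_{2\rho}\subset\Omega$, then
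\begin{equation}\label{rad2}
\int_{B_\rho}g^p\sigma^4r^{-\alpha}\le C\int_{B_{2\rho}\setminus B_\rho}g^pr^{-\alpha}.
\end{equation}
\end{lemma}

The second lemma recovers the whole energy from its radial part.

\begin{lemma}\label{poho}
Let $x_0\in\partial\Omega$, $\rho\le1/8$ and $S=\int g^p|\sigma|w$. Then
\begin{align}
\int F(u)w&\le C(S+\Rem),\label{poho1}\\
\int g^p\,\frac dr\,w&\le C(S+\Rem),\label{poho2}\\
\int_{\Omega\cap\{d<\delta r\}}g^pw&\le C\delta\,\E(4\rho)\qquad\text{for all }\delta\in(0,1).\label{poho3}
\end{align}
\end{lemma}

We show first how the theorem follows, and prove the two lemmas in Subsection \ref{aux}.

\subsection{Proof of Theorem \ref{decay}}

\begin{proof}[Step 1: One-step decay at the boundary]
Let $x_0\in\partial\Omega$, $\rho\le1/8$ and $\delta\in(0,1)$. We split $\int g^pw$ according to whether $d<\delta r$ or not. Lemma \ref{poho} gives
$$\E(\rho)\le\int Ww\le C\delta\,\E(4\rho)+\frac C\delta(S+\Rem).$$
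Since $|\sigma|\le\delta^2+\delta^{-6}\sigma^4$, it follows from \eqref{rad1} that $S\le\delta^2\E(4\rho)+C\delta^{-6}\Rem$. Therefore
$$\E(\rho)\le C\big(\delta+\delta^{-7}\rho\big)\E(4\rho)+C\delta^{-7}\big(\E(4\rho)-\E(\rho)\big).$$
Fix $\delta$ small, and then $\rho_0\le1/2$ small, both depending only on $n$ and $p$. For $4\rho\le\rho_0$ we obtain
\begin{equation}\label{hole}
\E(\rho)\le\tfrac12\E(4\rho)+C_1\big(\E(4\rho)-\E(\rho)\big).
\end{equation}

\textit{Step 2: Iteration.} Inequality \eqref{hole} means that
$$\E(\rho)\le\theta\,\E(4\rho),\qquad\theta=\frac{C_1+1/2}{C_1+1}<1 .$$
Let $s\le\rho_0$. Since $\E(s)$ is finite, we have
$$\E(s/4)\le\frac\theta{1-\theta}\big(\E(s)-\E(s/4)\big)\le Cs^{-\alpha}\int_{\Omega_s}W .$$
Choose $\gamma\in(0,1)$ with $\theta\le4^{-\gamma}$. For $\rho\le s/4$, iteration gives
$$\rho^{-\alpha}\int_{\Omega_\rho}W\le\E(\rho)\le C(\rho/s)^\gamma\,\E(s/4).$$
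This proves assertion (1), the case $s/4<\rho\le s$ being trivial.

\textit{Step 3: Interior points.} Let $B_{4\rho}\subset\Omega$ and set $\E_*(\rho)=\int_{B_\rho}g^pr^{-\alpha}$. Apply Lemma \ref{compact} with $s=2^{-j}\rho$, multiply by $s^{-\alpha}$ and sum over $j\ge1$. Using then \eqref{rad2} with $2\rho$ in place of $\rho$, we get
$$\E_*(\rho)\le C\tau\,\E_*(2\rho)+CC_\tau\int_{B_{2\rho}}g^p\sigma^4r^{-\alpha}
\le C\tau\,\E_*(4\rho)+CC_\tau\big(\E_*(4\rho)-\E_*(\rho)\big).$$
For small $\tau$ this is \eqref{hole} for $\E_*$, possibly with a larger $C_1$. Assertion (2) follows as in Step 2.
\end{proof}

\subsection{Proof of the auxiliary inequalities (Lemmas \ref{radial} and \ref{poho})}\label{aux}

\begin{proof}[Proof of Lemma \ref{radial}]
Let $x_0\in\partial\Omega$ and $0<\eps<\rho$. Put $\eta=\max\{r,\eps\}^{-\alpha/2}\zeta$. Repeated indices are summed.

\textit{Step 1: The inequality satisfied by $J$.} Inequality \eqref{SZ} with $\phi=J\eta$ reads
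$$\int g^p\kappa^2J^2\eta^2\le\int g^p\Big(J^2\langle\nabla\eta,\nabla\eta\rangle+\langle\nabla J,\nabla(J\eta^2)\rangle\Big).$$
Identity \eqref{gauss} with $\phi=X_kJ\eta^2$, summed over $k$, reads
$$\int g^p\kappa^2J^2\eta^2=\int g^p\Big(X_k\langle\nabla\nu_k,\nabla(J\eta^2)\rangle+J\eta^2\langle\nabla\nu_k,\nabla X_k\rangle\Big).$$
Subtracting and using $\nabla J=X_k\nabla\nu_k+\nu_k\nabla X_k$, we obtain
\begin{equation}\label{J1}
0\le\int g^p\Big(J^2\langle\nabla\eta,\nabla\eta\rangle+\nu_k\langle\nabla X_k,\nabla(J\eta^2)\rangle-J\eta^2\langle\nabla\nu_k,\nabla X_k\rangle\Big).
\end{equation}

\textit{Step 2: Control of the curvature terms.} We replace $\nabla X_k$ in \eqref{J1} by the coordinate vector $e_k$. By \eqref{propX}, we have $|\nabla X_k-e_k|\le2r$, $|J|\le Cr$ and $|\nabla J|\le C(1+r\kappa)$. Also $\eta+r|\nabla\eta|\le Cr^{-\alpha/2}$. By \eqref{curvw}, the error is thus at most
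$$C\int_{\Omega_{2\rho}}g^p(1+r\kappa)\,r^{1-\alpha}\le C\rho\,\E(4\rho).$$
Now $\nu_k\langle e_k,b\rangle=(p-1)\,\nu\cdot b$ for every vector $b$, and $\langle\nabla\nu_k,e_k\rangle=H$ because $\nu_k\nabla\nu_k=0$. After the replacement, \eqref{divweak} shows that the last two terms in \eqref{J1} add up to
$$\int g^p\Big((p-1)\,\nu\cdot\nabla(J\eta^2)-HJ\eta^2\Big)=p\int f(u)gJ\eta^2=-p\int F(u)\dv Y,$$
where $Y=\eta^2X$. This field is tangent to $\partial\Omega$, so $\int T:DY=0$ by \eqref{Poh}. We use this to eliminate $F$, and arrive at
\begin{equation}\label{J2}
0\le\int g^p\Big(J^2\langle\nabla\eta,\nabla\eta\rangle+p\,\nu\cdot DY\nu-\dv Y\Big)+C\rho\,\E(4\rho).
\end{equation}

\textit{Step 3: The sign of the main term.} The integrand in \eqref{J2} is bounded by $Cg^pr^{-\alpha}$, so we can let $\eps\to0$. Then $\eta^2=w$ and $Y=wX$. By \eqref{propX},
\begin{equation}\label{DY}
D(wX)=w\,(I-\alpha\,\omega\otimes\omega)+O(\mathcal{M}),\qquad
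\mathcal{M}:=r^{-\alpha}\mathbf 1_{B_{2\rho}\setminus B_\rho}+r^{1-\alpha}\mathbf 1_{B_{2\rho}},
\end{equation}
and
$$J^2\langle\nabla\eta,\nabla\eta\rangle=\frac{\alpha^2}4\sigma^2\big(1+(p-2)\sigma^2\big)w+O(\mathcal{M}).$$
Note that $\int W\mathcal{M}\le C\Rem$. Since $n-\alpha=p$, we have $p\,\nu\cdot DY\nu-\dv Y=-p\alpha\sigma^2w+O(\mathcal{M})$. Hence
\begin{equation}\label{J3}
\alpha\int g^p\sigma^2\Big(p-\frac\alpha4\big(1+(p-2)\sigma^2\big)\Big)w\le C\Rem .
\end{equation}
If $p\ge2$, the factor in large parentheses is at least $p-\alpha(p-1)/4$, which is positive by \eqref{range}. If $p<2$, then $\alpha\le4p$, and the factor is at least $\alpha(2-p)\sigma^2/4$. In both cases \eqref{rad1} follows, since $|\sigma|\le1$.

When $B_{2\rho}\subset\Omega$, we repeat the argument with $X=x-x_0$. There is no error in Step 2, and the term $r^{1-\alpha}$ is absent from $\mathcal{M}$. As \eqref{J2} does not contain $F$, we obtain \eqref{rad2}.
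\end{proof}

\begin{proof}[Proof of Lemma \ref{poho}]
The fields $wX$ and $\zeta^2Z$ belong to $W^{1,1}(\Omega;\R^n)$, because $\alpha<n$. We keep the notation $\mathcal{M}$ from \eqref{DY}.

\textit{Proof of \eqref{poho1}.} By \eqref{DY} and $n-\alpha=p$,
$$T:D(wX)=\big(pF(u)-\alpha g^p\sigma^2\big)w+O(W\mathcal{M}).$$
The integral of the left-hand side vanishes by \eqref{Poh}, since $X\cdot N=0$ on $\partial\Omega$. As $\sigma^2\le|\sigma|$, we get \eqref{poho1}.

\textit{Proof of \eqref{poho2}.} By \eqref{propZ},
\begin{align*}
T:D(\zeta^2Z)={}&\frac{n-1-p}{p}\,g^pc\,w+g^p\big((1+\alpha)c\,\sigma^2-\alpha\sigma\,\nu\cdot N_0\big)w\\
&-(n-1)F(u)\,c\,w+O(W\mathcal{M}).
\end{align*}
The integral of the left-hand side is nonpositive by \eqref{Poh}, since $Z\cdot N\ge0$ on $\partial\Omega$. By \eqref{propX}, the factor $c$ in the first term can be replaced by $d/r$, with an error $O(W\mathcal{M})$. Thus
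$$\frac{n-1-p}p\int g^p\,\frac dr\,w\le CS+C\int F(u)w+C\Rem .$$
Since $n>p+1$, we conclude by \eqref{poho1}.

\textit{Proof of \eqref{poho3}.} The Lipschitz field $V=\min\{d,\delta r\}N$ vanishes on $\partial\Omega$, and a.e. in $\Omega_{2\rho}$ it satisfies
$$|V|\le\delta r,\qquad \dv V=\mathbf 1_{\{d<\delta r\}}+O(\delta).$$
By \eqref{BV} and \eqref{curvw}, the field $g^pwV$ is in $W^{1,1}$. It has zero trace, so its divergence has zero integral. Using \eqref{BV} and \eqref{curvw} again, we obtain
$$\int_{\Omega\cap\{d<\delta r\}}g^pw\le C\delta\int_{\Omega_{2\rho}}\big(g^p+r|\nabla g^p|\big)r^{-\alpha}\le C\delta\,\E(4\rho).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{gradient}}\label{sec6}

\begin{proof}
Here constants may also depend on $\Omega$, except where stated. Since $f$ is nondecreasing, $F(u)\le uf(u)$. Testing the equation with $u$, we get
\begin{equation}\label{Wg}
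\int W\le\int g^p+\int uf(u)=2\int g^p .
\end{equation}

\textit{Step 1: Higher integrability.} Extend $W$ by zero outside $\Omega$, and let $m=n/(n-1)$. Take any $x_0\in\R^n$ and $s\le1/2$, and let $\zeta=\min\{1,(2-r/s)_+\}$. The Sobolev inequality in $BV(\R^n)$, together with \eqref{BV} and \eqref{curv1}, gives
$$\|W\zeta\|_{L^m(\R^n)}\le C\int_\Omega|\nabla(W\zeta)|+C\int_{\partial\Omega}g^p\zeta\le\frac Cs\int_{B_{4s}}W .$$
Therefore
$$\Big(s^{-n}\int_{B_s}W^m\Big)^{1/m}\le C_0\,s^{-n}\int_{B_{4s}}W,\qquad C_0=C_0(n,p).$$
By Gehring's lemma (see \cite[Chapter 6]{Gi}), a function $0\le W\in L^m(\R^n)$ satisfying this reverse H\"older inequality on all balls with $s\le1/2$ also satisfies $\|W\|_{L^{m'}}\le C\|W\|_{L^1}$. Here $m'>m$ and $C$ depend only on $n$ and $C_0$. With $q=pm'$ and \eqref{Wg}, this yields $\|g\|_{L^q}\le C\|g\|_{L^p}$. Let $b=p/(p+1)$. Interpolating the $L^p$ norm between $L^b$ and $L^q$, we deduce that
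\begin{equation}\label{qb}
\|g\|_{L^q(\Omega)}^b\le C\int g^b .
\end{equation}

\textit{Step 2: Control by the $L^1$ norm.} By H\"older's inequality and \eqref{qb}, we can fix $\delta=\delta(n,p,\Omega)>0$ such that
$$\int_{\{0<d<\delta\}}g^b\le|\{0<d<\delta\}|^{1-b/q}\,\|g\|_{L^q}^b\le\frac12\int g^b .$$
Choose $0\le\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{d\ge\delta\}$. We test the equation with $u^{1-p}\chi^p$. Since $f\ge0$, Young's inequality gives $\int(g/u)^p\chi^p\le C\int|\nabla\chi|^p$. As $bp/(p-b)=1$ and $1-b/p=b$, it follows that
$$\int g^b\le2\int_{\{d\ge\delta\}}g^b\le2\Big(\int(g/u)^p\chi^p\Big)^{b/p}\Big(\int u\Big)^b\le C\|u\|_{L^1(\Omega)}^b .$$
Together with \eqref{qb}, this proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{holder} and \ref{extremal}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{holder}]
Constants may depend on $\Omega$. If $n\le p+1$, the exponent in Theorem \ref{gradient} satisfies $q>pn/(n-1)\ge n$, and the result follows from Morrey's embedding.

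Let $n>p+1$ and $M=\|u\|_{L^1(\Omega)}^p$. By Theorem \ref{gradient} and \eqref{Wg}, $\int W\le CM$. Theorem \ref{decay}(1) with $s=\rho_0$ then gives
\begin{equation}\label{morrey}
\int_{\Omega\cap B_\rho(x_0)}g^p\le CM\rho^{\,n-p+\gamma}
\end{equation}
for all $x_0\in\partial\Omega$ and $\rho\le\rho_0$. For $\rho>\rho_0$ this inequality is trivial.

A ball that meets $\partial\Omega$ is contained in a ball of twice the radius centred on $\partial\Omega$, so \eqref{morrey} holds for it as well. For a ball $B_\rho(x_0)\subset\Omega$, we apply Theorem \ref{decay}(2) with $s=d(x_0)$, and then \eqref{morrey} to $B_{2s}(x_0)$. Hence \eqref{morrey} holds for all balls of $\R^n$.

Extend $u$ by zero outside $\Omega$. Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} now bounds the H\"older seminorm of $u$, with exponent $\beta=\gamma/p$, by $CM^{1/p}$. Since $u=0$ on $\partial\Omega$, the theorem follows.
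\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Let $\lambda^*/2<\lambda<\lambda^*$. The nonlinearity $\lambda f$ satisfies \eqref{hypf}, so Theorem \ref{gradient} and H\"older's inequality give
$$\lambda\int u_\lambda f(u_\lambda)=\int|\nabla u_\lambda|^p\le C\|u_\lambda\|_{L^1}^p\le C_2\int u_\lambda^p,$$
with $C_2$ independent of $\lambda$. By \eqref{gelfand}, there is $C_3$ such that $\frac{\lambda^*}2tf(t)\ge2C_2t^p-C_3$ for all $t\ge0$. Therefore $u_\lambda$ is bounded in $L^p(\Omega)$. It is then bounded in $W^{1,q}_0(\Omega)$ by Theorem \ref{gradient}, and $u_\lambda f(u_\lambda)$ is bounded in $L^1(\Omega)$. It follows that $u^*\in W_0^{1,q}(\Omega)$. By monotone convergence, $f(u_\lambda)\to f(u^*)$ in $L^1(\Omega)$.

By \eqref{BV}, \eqref{curv1} and \eqref{Wg}, the fields $|\nabla u_\lambda|^{p-1}\nabla u_\lambda$ are bounded in $W^{1,1}(\Omega)$. Hence $\nabla u_\lambda\to\nabla u^*$ a.e. along a sequence $\lambda\uparrow\lambda^*$. Since $|\nabla u_\lambda|^{p-1}$ is bounded in $L^{p/(p-1)}(\Omega)$, we can pass to the limit in the equation. This proves (1).

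If \eqref{range} holds, Theorem \ref{holder} bounds $u_\lambda$ in $L^\infty(\Omega)$ uniformly in $\lambda$. Then $u^*$ is a bounded weak solution, and $u^*\in C^1(\overline\Omega)$ by \cite{Li}. This proves (2).
\end{proof}

\end{document}
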